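\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Stwo}{{\mathbb{S}^2}}
\def\ud{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\Av{\mathcal{A}^\delta}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\JJ{\mathcal{J}}
\def\KK{\mathcal{K}}
\def\QQ{\mathcal{Q}}
\def\xb{\bs{x}}
\def\yb{\bs{y}}
\def\eb{\bs{e}}
\def\Vb{\bs{V}}
\def\Wb{\bs{W}}
\def\Sv{\bs{S}}
\def\Tv{\bs{T}}
\def\Nv{\bs{N}}
\def\al{\bs{\alpha}_\delta}
\def\be{\bs{\beta}_\delta}

\title{A direct proof of the nonlocal Stokes theorem on the sphere}
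\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the nonlocal Stokes theorem of Montanelli, Slevinsky, and Du on the unit two-sphere. It consists of one differentiation under the integral sign, uses no spherical harmonics, and applies to weakly singular kernels and to fields that are not differentiable. The same identity and its adjoint yield the complete diagonalization of the nonlocal operators. We also treat kernels that jump at the horizon, and obtain strong convergence to the local operators as the horizon shrinks.
\end{abstract}

\section{Introduction}

Integral operators with a finite range of interaction replace derivatives in many models of mechanics and imaging \cite{gilboa2008,silling2000}. Du, Gunzburger, Lehoucq, and Zhou organized such operators into a \textit{nonlocal vector calculus} in $\R^n$ \cite{du2013}. In Ref.~\citen{montanelli2025}, Montanelli, Slevinsky, and Du built a counterpart on the unit sphere $\Stwo\subset\R^3$, following their study of nonlocal diffusion \cite{slevinsky2018}. Their central result is the nonlocal Stokes theorem
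\begin{align}
\int_{\Sigma}\bs{\CC}^\delta\{\Vb\}\cdot\xb\ud\Omega = \int_{\partial\Sigma}\Av\{\Vb\}\cdot\bs{s}\ud\omega,
\label{eq:stokes}
\end{align}
where $\Sigma$ is a spherical patch, $\bs{\CC}^\delta$ is a nonlocal curl with horizon $\delta$, and $\Av$ is an averaging operator. Their proof, the only one we know of, is spectral. It starts from six localization identities taken from von Brecht \cite{brecht2016}, derives seven more, and uses these to diagonalize the nonlocal operators. A comparison of expansions in vector spherical harmonics then shows that $\bs{\CC}^\delta\{\Vb\}$ and $\nabla\times\Av\{\Vb\}$ have the same normal component, and the classical Stokes theorem concludes.

In this paper, we keep that last step and replace everything before it by one observation: \textit{the nonlocal surface gradient is the surface gradient of the average}. In $\R^n$, this idea is well established; see Shieh and Spector \cite{shieh2015} for fractional gradients, and Refs.~\citen{bellido2022}, \citen{bellido2024}, and \citen{cueto2023} for finite horizons. On the sphere, averaging does not commute with the gradient, as emphasized by Aluie \cite{aluie2019} and by Teeraratkul and Aluie \cite{teeraratkul2026}, but our argument never needs it to.

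After recalling the operators (Sec.~\ref{sec:operators}), we prove the observation and read off \eqref{eq:stokes}; by taking adjoints, we also recover the whole diagonalization theorem of Ref.~\citen{montanelli2025} from the scalar Funk--Hecke formula (Sec.~\ref{sec:stokes}). We then extend both theorems to kernels with a jump and deduce strong convergence as $\delta\to0$ (Sec.~\ref{sec:convergence}). The explicit kernels of Ref.~\citen{montanelli2025} have such a jump, and we show that it must be included in their derivative for the results to hold. No result of Refs.~\citen{brecht2016} and \citen{montanelli2025} is used.

\section{Local and nonlocal operators}\label{sec:operators}

We follow the notation of Ref.~\citen{montanelli2025}. A point $\xb\in\Stwo$ is also the outward unit normal at that point, $\mathrm{d}\Omega$ is the surface measure, and $t=\xb\cdot\yb$. For fixed $\xb$, we have $\mathrm{d}\Omega(\yb)=\mathrm{d}t\ud\varphi$, where $\varphi$ is the longitude about $\xb$, so that
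\begin{align}
\int_{\Stwo}f(\xb\cdot\yb)\ud\Omega(\yb) = 2\pi\int_{-1}^1f(t)\ud t, \quad f\in L^1(-1,1).
\label{eq:zonal}
\end{align}
Vector fields $\Vb=\sum_{j=1}^3V_j\eb_j:\Stwo\to\R^3$ are written in a Cartesian basis and need not be tangential. A star denotes the formal adjoint in $L^2$. We set $\JJ\{\Vb\}=\xb\times\Vb$, and note that $\JJ^*=-\JJ$.

\begin{definition}[Local operators]
Let $\bs{\GG}_S^0\{u\}=\nabla_Su$ be the surface gradient of $u$, and $\DD_S^0\{\Vb\}$ the surface divergence of the tangential part of $\Vb$, so that $\DD_S^0=-(\bs{\GG}_S^0)^*$. The scalar and vector surface curls are $\CC_S^0=\DD_S^0\JJ$ and $\bs{\CC}_S^0=\JJ\bs{\GG}_S^0$. The curl of $\Vb$ is that of its extension constant along rays,
\begin{align}
\bs{\CC}^0\{\Vb\} = \nabla\times\Vb = \sum_{j=1}^3\nabla_SV_j\times\eb_j.
\label{eq:curl}
\end{align}
\end{definition}

The usual expression of the curl in spherical coordinates (see, e.g., Ref.~\citen{nedelec2001}) reads
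\begin{align}
\bs{\CC}^0\{\Vb\} = \xb\times\Vb - \xb\times\nabla_S(\xb\cdot\Vb) - \DD_S^0\{\xb\times\Vb\}\xb.
\label{eq:curl_spherical}
\end{align}
Its last two terms are adjoints of each other, hence $(\bs{\CC}^0)^*=\bs{\CC}^0-2\JJ$.

A \textit{patch} is any region $\Sigma\subset\Stwo$, for instance a Lipschitz domain, on which the classical Stokes theorem holds:
\begin{align}
\int_{\Sigma}\bs{\CC}^0\{\Wb\}\cdot\xb\ud\Omega = \int_{\partial\Sigma}\Wb\cdot\bs{s}\ud\omega \quad \forall\,\Wb\in C^1(\Stwo,\R^3).
\label{eq:local_stokes}
\end{align}
Here $\bs{s}$ is the positively oriented unit tangent and $\mathrm{d}\omega$ is arc length.

We turn to the nonlocal setting. Fix $0<\delta\leq2$ and let $\tau=1-\delta^2/2$, so that $\vert\xb-\yb\vert\leq\delta$ means $t\geq\tau$.

\begin{definition}[Admissible kernels]
A function $\gamma_\delta$ on $(-1,1)$ is admissible if it is locally absolutely continuous, vanishes for $t<\tau$, and satisfies
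\begin{align}
\gamma_\delta\in L^1(-1,1), \qquad \sqrt{1-t^2}\,\gamma_\delta'\in L^1(-1,1).
\label{eq:admissible}
\end{align}
\end{definition}

These are the integrability hypotheses of Ref.~\citen{montanelli2025}. Whenever the nonlocal curl appears, it is also understood that $(1-t)\gamma_\delta'\in L^1(-1,1)$.\footnote{This follows from \eqref{eq:admissible} if $\delta<2$. For $\delta=2$ it is implicit in Ref.~\citen{montanelli2025}, since without it the integrals defining $\bs{\CC}^\delta$ and $\Theta_\ell^\delta$ below do not converge absolutely. Our proof of \eqref{eq:stokes} does not need it if the normal component is taken under the integral sign.} The associated vector kernels are
\begin{align}
\al(\xb,\yb) = \gamma_\delta'(t)(\yb-t\xb), \qquad \be(\xb,\yb) = \gamma_\delta'(t)(\yb-\xb) = \al(\xb,\yb) - (1-t)\gamma_\delta'(t)\xb.
\label{eq:kernels}
\end{align}
Since $\vert\yb-t\xb\vert=\sqrt{1-t^2}$, both are bounded by integrable functions of $t$. By \eqref{eq:zonal}, the integrals below converge absolutely and Fubini's theorem applies to them.

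\begin{definition}[Weighted nonlocal operators \cite{montanelli2025}]\label{def:nonlocal}
For continuous $u$ and $\Vb$, the nonlocal surface gradient, surface divergence, and curl are
\begin{align*}
\bs{\GG}_S^\delta\{u\}(\xb) & = \int_{\Stwo}\left[u(\yb)-u(\xb)\right]\al(\xb,\yb)\ud\Omega(\yb),\\
\DD_S^\delta\{\Vb\}(\xb) & = \int_{\Stwo}\left[\Vb(\xb)\cdot\al(\xb,\yb)-\Vb(\yb)\cdot\al(\yb,\xb)\right]\ud\Omega(\yb),\\
\bs{\CC}^\delta\{\Vb\}(\xb) & = \int_{\Stwo}\be(\xb,\yb)\times\left[\Vb(\yb)-\Vb(\xb)\right]\ud\Omega(\yb).
\end{align*}
The nonlocal scalar and vector surface curls are $\CC_S^\delta=\DD_S^\delta\JJ$ and $\bs{\CC}_S^\delta=\JJ\bs{\GG}_S^\delta$. The averaging operator, which acts on vector fields through their Cartesian components, is
\begin{align*}
\Av\{u\}(\xb) = \int_{\Stwo}\gamma_\delta(\xb\cdot\yb)u(\yb)\ud\Omega(\yb).
\end{align*}
\end{definition}

\section{Nonlocal Stokes theorem and diagonalization}\label{sec:stokes}

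The kernel $\al(\xb,\yb)$ is the surface gradient of $\gamma_\delta(\xb\cdot\yb)$ with respect to $\xb$. This gives the one lemma on which both theorems rest.

\begin{lemma}[Gradient of the average]\label{lem:gradient}
Let $\gamma_\delta$ be admissible and $u$ continuous. Then $\Av\{u\}\in C^1(\Stwo)$ and
\begin{align}
\nabla_S\Av\{u\}(\xb) = \int_{\Stwo}\al(\xb,\yb)u(\yb)\ud\Omega(\yb) = \bs{\GG}_S^\delta\{u\}(\xb).
\label{eq:gradient}
\end{align}
\end{lemma}

\begin{proof}
For a kernel in $C^1[-1,1]$, the first equality is differentiation under the integral sign. In general, choose $g_n\in C[-1,1]$ with $\epsilon_n=\int_{-1}^1\sqrt{1-t^2}\,\vert g_n-\gamma_\delta'\vert\ud t\to0$, and let $\gamma_n(t)=\gamma_\delta(0)+\int_0^tg_n$. By Tonelli's theorem,
\begin{align*}
\int_{-1}^1\vert\gamma_n-\gamma_\delta\vert\ud t \leq \int_{-1}^1(1-\vert t\vert)\vert g_n-\gamma_\delta'\vert\ud t \leq \epsilon_n.
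\end{align*}
By \eqref{eq:zonal}, the average of $u$ with kernel $\gamma_n$ is uniformly within $2\pi\epsilon_n\Vert u\Vert_\infty$ of $\Av\{u\}$, and its gradient is within the same distance of the integral in \eqref{eq:gradient}. Hence $\Av\{u\}$ is $C^1$ and the first equality holds. For $u=1$ the average is constant, so $\int_{\Stwo}\al(\xb,\yb)\ud\Omega(\yb)=\bs{0}$, which gives the second equality.
\end{proof}

\begin{theorem}[Nonlocal Stokes theorem]\label{thm:stokes}
For any admissible $\gamma_\delta$, any continuous $\Vb:\Stwo\to\R^3$, and any patch $\Sigma$,
\begin{align*}
\int_{\Sigma}\bs{\CC}^\delta\{\Vb\}\cdot\xb\ud\Omega = \int_{\partial\Sigma}\Av\{\Vb\}\cdot\bs{s}\ud\omega.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:curl} and Lemma \ref{lem:gradient} for each component $V_j$,
\begin{align}
\bs{\CC}^0\{\Av\{\Vb\}\}(\xb) = \int_{\Stwo}\al(\xb,\yb)\times\left[\Vb(\yb)-\Vb(\xb)\right]\ud\Omega(\yb).
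\label{eq:curl_average}
\end{align}
This is the definition of $\bs{\CC}^\delta\{\Vb\}$ with $\al$ in place of $\be$. Since $\be-\al$ is parallel to $\xb$, the two fields have the same normal component. Apply \eqref{eq:local_stokes} to $\Wb=\Av\{\Vb\}$.
\end{proof}

\begin{remark}[Integrable fields]\label{rem:integrable}
By \eqref{eq:zonal}, the operators $\bs{\CC}^\delta$, $\Av$, and $\nabla_S\Av=\bs{\GG}_S^\delta$ are bounded in $L^1$. If $\Sigma$ is Lipschitz, the trace is bounded from $W^{1,1}(\Sigma)$ to $L^1(\partial\Sigma)$ \cite{gagliardo1957}. By density, \eqref{eq:stokes} then holds, with the trace of $\Av\{\Vb\}$ on the right, for all $\Vb\in L^1(\Stwo,\R^3)$. This includes every Sobolev space $H^r$ with $r\geq0$.
\end{remark}

The proof of the Stokes theorem is complete. We show next that the diagonalization, which it has bypassed, follows from the same lemma. Let $Y$ be a spherical harmonic of degree $\ell$, which by linearity we may take real, and let
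\begin{align*}
\Sv = \nabla_SY, \qquad \Tv = \xb\times\nabla_SY, \qquad \Nv = Y\xb
\end{align*}
be the spheroidal, toroidal, and normal vector harmonics. We have $\JJ\Sv=\Tv$, $\JJ\Tv=-\Sv$, and $\JJ\Nv=\bs{0}$. Since $\Delta_SY=-\ell(\ell+1)Y$ and $\Tv$ is divergence-free, \eqref{eq:curl_spherical} gives
\begin{align}
\begin{aligned}
& \DD_S^0\{\Sv\} = -\ell(\ell+1)Y, \quad && \DD_S^0\{\Tv\} = 0, && \DD_S^0\{\Nv\} = 0,\\
& \bs{\CC}^0\{\Sv\} = \Tv, && \bs{\CC}^0\{\Tv\} = -\Sv-\ell(\ell+1)\Nv, \quad && \bs{\CC}^0\{\Nv\} = -\Tv.
\end{aligned}
\label{eq:local_table}
\end{align}
We need two textbook consequences of the rotation invariance of the harmonics of degree $\ell$ \cite{atkinson2012,freeden2009}. First, the mean of $Y$ over the rotations about $\xb$ is zonal, hence equal to $Y(\xb)P_\ell(\xb\cdot\yb)$, where $P_\ell$ is the Legendre polynomial. This is the Funk--Hecke formula: for $f\in L^1(-1,1)$,
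\begin{align}
\int_{\Stwo}f(\xb\cdot\yb)Y(\yb)\ud\Omega(\yb) = \lambda_\ell\{f\}Y(\xb), \qquad \lambda_\ell\{f\} = 2\pi\int_{-1}^1P_\ell(t)f(t)\ud t.
\label{eq:funk}
\end{align}
Second, $\eb_j\cdot\Tv=(\eb_j\times\xb)\cdot\nabla_SY$ is the derivative of $Y$ along the rotations about $\eb_j$, so it is again a harmonic of degree $\ell$. Thus \eqref{eq:funk} also holds with $\Tv$ in place of $Y$.

\begin{theorem}[Diagonalization of nonlocal operators]\label{thm:diagonal}
Let $\gamma_\delta$ be admissible, $\Lambda_\ell^\delta=\lambda_\ell\{\gamma_\delta\}$, and $\Theta_\ell^\delta=\lambda_\ell\{(1-t)\gamma_\delta'\}$. The surface operators satisfy
\begin{align*}
& \bs{\GG}_S^\delta\{Y\} = \Lambda_\ell^\delta\Sv, && \DD_S^\delta\{\Sv\} = -\ell(\ell+1)\Lambda_\ell^\delta Y, && \DD_S^\delta\{\Tv\} = \DD_S^\delta\{\Nv\} = 0,\\
& \bs{\CC}_S^\delta\{Y\} = \Lambda_\ell^\delta\Tv, && \CC_S^\delta\{\Tv\} = \ell(\ell+1)\Lambda_\ell^\delta Y, && \CC_S^\delta\{\Sv\} = \CC_S^\delta\{\Nv\} = 0.
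\end{align*}
The curl $\bs{\CC}_+^\delta=\bs{\CC}^\delta$ and its adjoint $\bs{\CC}_-^\delta=(\bs{\CC}^\delta)^*$ satisfy
\begin{align*}
\bs{\CC}_\pm^\delta\{\Sv\} & = [\pm\Theta_0^\delta+\Theta_\ell^\delta-\Lambda_\ell^\delta]\Tv,\\
\bs{\CC}_\pm^\delta\{\Tv\} & = [\mp\Theta_0^\delta+\Theta_\ell^\delta-\Lambda_\ell^\delta]\Sv - \ell(\ell+1)\Lambda_\ell^\delta\Nv,\\
\bs{\CC}_\pm^\delta\{\Nv\} & = -\Lambda_\ell^\delta\Tv.
\end{align*}
\end{theorem}

\begin{proof}
We begin with the surface operators. Lemma \ref{lem:gradient} says that $\bs{\GG}_S^\delta=\bs{\GG}_S^0\Av$. The first term in the definition of $\DD_S^\delta$ integrates to zero, and the second is minus the adjoint of \eqref{eq:gradient}. As $\Av$ is symmetric, $\DD_S^\delta=\Av\DD_S^0$ on smooth fields.\footnote{Taking adjoints gives equality almost everywhere. Here and in \eqref{eq:two_forms} it holds everywhere because both sides are continuous: as in the proof of Lemma \ref{lem:gradient}, they are uniform limits of integrals with continuous kernels.} All the formulas for the surface operators now follow from \eqref{eq:local_table} and \eqref{eq:funk}.

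For the curl, let $\BB$ be the averaging operator with kernel $(1-t)\gamma_\delta'$, and let
\begin{align*}
\KK\{\Vb\}(\xb) = \int_{\Stwo}\be(\xb,\yb)\times\Vb(\yb)\ud\Omega(\yb).
\end{align*}
The operator $\KK$ is symmetric, because $\be$ and the cross product are both antisymmetric. By \eqref{eq:kernels}, $\int_{\Stwo}\be(\xb,\yb)\ud\Omega(\yb)=-\Theta_0^\delta\xb$, so $\bs{\CC}_\pm^\delta=\KK\pm\Theta_0^\delta\JJ$. Moreover,
\begin{align}
\KK = \bs{\CC}^0\Av - \JJ\BB = \Av(\bs{\CC}^0-2\JJ) + \BB\JJ,
\label{eq:two_forms}
\end{align}
where the first form comes from \eqref{eq:kernels} and \eqref{eq:curl_average}, and the second is its adjoint. We apply the first form to $\Tv$ and the second to $\Sv$ and $\Nv$. By \eqref{eq:local_table}, $\Av$ and $\BB$ then act only on multiples of $\Tv$, which they multiply by $\Lambda_\ell^\delta$ and $\Theta_\ell^\delta$. Hence
\begin{align*}
\KK\{\Tv\} = (\Theta_\ell^\delta-\Lambda_\ell^\delta)\Sv-\ell(\ell+1)\Lambda_\ell^\delta\Nv, \quad\;
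\KK\{\Sv\} = (\Theta_\ell^\delta-\Lambda_\ell^\delta)\Tv, \quad\;
\KK\{\Nv\} = -\Lambda_\ell^\delta\Tv.
\end{align*}
Adding $\pm\Theta_0^\delta\JJ$ gives the result.
\end{proof}

\section{Truncated kernels and convergence to the local operators}\label{sec:convergence}

Let $\delta<2$, and let $\chi_\delta$ be the indicator function of $[\tau,1]$. Cutting a kernel off at the horizon generally produces a jump. We therefore call
\begin{align}
\gamma_\delta = \tilde{\gamma}_\delta + h_\delta\chi_\delta, \qquad \text{$\tilde{\gamma}_\delta$ admissible}, \quad h_\delta\in\R,
\label{eq:truncated}
\end{align}
a \textit{truncated kernel}. Its derivative is taken in the sense of distributions, so $\gamma_\delta'$ is $\tilde{\gamma}_\delta'$ plus a point mass $h_\delta$ at $t=\tau$. This mass is included in $\Theta_\ell^\delta$. In Definition \ref{def:nonlocal}, where $\mathrm{d}\Omega(\yb)=\mathrm{d}t\ud\varphi$, it contributes an integral in $\varphi$ over the circle $\vert\xb-\yb\vert=\delta$.

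\begin{lemma}[Jump at the horizon]\label{lem:jump}
The results of Sec.~\ref{sec:stokes} hold for truncated kernels.
\end{lemma}

\begin{proof}
Replace $\chi_\delta$ by the admissible kernel that rises linearly from $0$ to $1$ on $[\tau,\tau+1/n]$ and is constant on either side. These kernels converge to $\chi_\delta$ in $L^1$, and integrating against their derivatives amounts to averaging over $t\in[\tau,\tau+1/n]$. By uniform continuity, each integral operator applied to a continuous field converges uniformly as $n\to\infty$. The numbers $\Lambda_\ell^\delta$ and $\Theta_\ell^\delta$ converge as well, and the bounds of Remark \ref{rem:integrable} are uniform in $n$. All statements therefore pass to the limit.
\end{proof}

Let $Y_{\ell,m}$ be an orthonormal basis of spherical harmonics. We denote by $u_{\ell,m}$ the coefficients of $u$, and by $V_{\ell,m}^s$, $V_{\ell,m}^t$, and $V_{\ell,m}^x$ those of $\Vb$ along the corresponding $\Sv$, $\Tv$, and $\Nv$, with $V_{0,0}^s=V_{0,0}^t=0$. With $w_\ell=\ell+\frac{1}{2}$, the Sobolev norms of Ref.~\citen{montanelli2025} are
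\begin{align*}
\Vert u\Vert_{H^r}^2 = \sum_{\ell,m}w_\ell^{2r}\vert u_{\ell,m}\vert^2, \qquad
\Vert\Vb\Vert_{H^r}^2 = \sum_{\ell,m}w_\ell^{2r}\left(w_\ell^2\vert V_{\ell,m}^s\vert^2+w_\ell^2\vert V_{\ell,m}^t\vert^2+\vert V_{\ell,m}^x\vert^2\right).
\end{align*}
Since $\Lambda_\ell^\delta$ and $\Theta_\ell^\delta$ are bounded in $\ell$, Eq.~\eqref{eq:local_table} and Theorem \ref{thm:diagonal} show that the local and nonlocal operators extend to bounded maps from $H^r$ to $H^{r-1}$.

\begin{theorem}[Strong convergence to local operators]\label{thm:convergence}
For all small $\delta$, let $\gamma_\delta$ be a nondecreasing truncated kernel with $\Lambda_0^\delta=1$. Let $\QQ^\delta$ be any of $\DD_S^\delta$, $\CC_S^\delta$, $\bs{\GG}_S^\delta$, $\bs{\CC}_S^\delta$, $\bs{\CC}^\delta$, and $(\bs{\CC}^\delta)^*$, and let $\QQ^0$ be its local counterpart. Then, for every $r\in\R$ and every scalar or vector field $f\in H^r$, as appropriate,
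\begin{align*}
\lim_{\delta\to0}\Vert\QQ^\delta\{f\}-\QQ^0\{f\}\Vert_{H^{r-1}} = 0.
\end{align*}
If $f\in H^{r+2}$, this norm is at most $\frac{1}{2}\delta^2\Vert f\Vert_{H^{r+2}}$.
\end{theorem}

\begin{proof}
The measure $\gamma_\delta'$ is nonnegative and gives mass $\gamma_\delta(t)$ to $[\tau,t]$, so Tonelli's theorem yields $\Theta_0^\delta=\Lambda_0^\delta=1$. Hence $\Lambda_\ell^\delta$ and $\Theta_\ell^\delta$ are means of $P_\ell$ with respect to probability measures on $[\tau,1]$. Since $P_\ell(1)=1$, $\vert P_\ell\vert\leq1$, and $\vert P_\ell'\vert\leq\ell(\ell+1)/2$ on $[-1,1]$,
\begin{align*}
\Lambda_\ell^\delta,\,\Theta_\ell^\delta\in[1-\varepsilon_\ell,1], \qquad \varepsilon_\ell = \min\left(2,\ell(\ell+1)\delta^2/4\right).
\end{align*}
By Theorem \ref{thm:diagonal} and \eqref{eq:local_table}, the $(\ell,m)$ term of the error is, for both the curl and its adjoint,
\begin{align*}
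(\Theta_\ell^\delta-\Lambda_\ell^\delta)\left[V_{\ell,m}^t\Sv+V_{\ell,m}^s\Tv\right] + (1-\Lambda_\ell^\delta)\left[V_{\ell,m}^x\Tv+\ell(\ell+1)V_{\ell,m}^t\Nv\right].
\end{align*}
For the four surface operators, it is $\Lambda_\ell^\delta-1$ times the local term. We have $\varepsilon_0=0$, and $1\leq\ell(\ell+1)\leq w_\ell^2$ for $\ell\geq1$. In all six cases, with $f_\ell$ the part of $f$ of degree $\ell$, this gives
\begin{align*}
\Vert\QQ^\delta\{f\}-\QQ^0\{f\}\Vert_{H^{r-1}}^2 \leq 2\sum_{\ell\geq1}\varepsilon_\ell^2\Vert f_\ell\Vert_{H^r}^2.
\end{align*}
The limit follows by dominated convergence, and the rate from $\varepsilon_\ell\leq w_\ell^2\delta^2/4$.
\end{proof}

It remains to check that the weakly singular kernels of Ref.~\citen{montanelli2025} are covered. They are of the form \eqref{eq:truncated}, with
\begin{align}
\tilde{\gamma}_\delta'(t) = \sqrt{\frac{1+a}{\pi}}\,\frac{2^{a/2}}{\delta^{1+a}}\,\frac{(1-t)^{a/2-1}}{\sqrt{1+t}}\,\chi_\delta(t), \qquad -1<a<1,
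\label{eq:explicit}
\end{align}
and $h_\delta$ fixed by $\Lambda_0^\delta=1$. The kernel $\tilde{\gamma}_\delta$ is admissible because $a>-1$. For $\delta\leq1/2$, we have $1+t\geq1$ on $[\tau,1]$, so
\begin{align*}
0 < \eta_\delta := \lambda_0\{\tilde{\gamma}_\delta\} = 2\pi\int_\tau^1(1-t)\tilde{\gamma}_\delta'(t)\ud t \leq \frac{2\sqrt{\pi(1+a)}}{2+a}\,\delta \leq \sqrt{\pi}\,\delta < 1.
\end{align*}
Thus $h_\delta=(1-\eta_\delta)/(\pi\delta^2)>0$, the kernel $\gamma_\delta$ is nondecreasing, and Theorem \ref{thm:convergence} applies.

\begin{remark}[The point mass is necessary]
Reference \citen{montanelli2025} displays \eqref{eq:explicit} as the derivative of $\gamma_\delta$, with no point mass. Read literally, this defines the nonlocal operators of $\tilde{\gamma}_\delta$. Theorem \ref{thm:convergence} applies to $\tilde{\gamma}_\delta/\eta_\delta$, and $\eta_\delta\to0$, so those operators converge strongly to zero. Equation \eqref{eq:stokes} also fails under that reading. Indeed, by Theorem \ref{thm:stokes} for $\tilde{\gamma}_\delta$, its two sides differ by the circulation of the average with kernel $h_\delta\chi_\delta$. For $\Vb=\eb_3\times\xb$ and the northern hemisphere, this equals $2\pi h_\delta\lambda_1\{\chi_\delta\}=2\pi^2h_\delta(1-\tau^2)\neq0$. One may either keep the point mass or use the kernel $\tilde{\gamma}_\delta/\eta_\delta$, which has no jump; our three theorems cover both choices.
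\end{remark}

\section{Discussion}

We derived the nonlocal Stokes theorem from the identity $\bs{\GG}_S^\delta=\nabla_S\Av$, and the diagonalization from this identity and its adjoint. The first argument needs no basis, which bears on the extension to other surfaces proposed in Ref.~\citen{montanelli2025}. On a smooth closed surface in $\R^3$ with unit normal $\bs{\nu}$, define $\Av$ with the kernel $\gamma_\delta(1-\vert\xb-\yb\vert^2/2)$, where $\gamma_\delta\in C^1(\R)$, and let $\be$ be the gradient of this kernel in $\xb\in\R^3$. On the sphere, this agrees with \eqref{eq:kernels}. Differentiation under the integral sign gives $\bs{\CC}^\delta\{\Vb\}=\nabla\times\Av\{\Vb\}-\nabla\Av\{1\}\times\Vb$, and therefore
\begin{align*}
\int_{\Sigma}\bs{\CC}^\delta\{\Vb\}\cdot\bs{\nu}\ud\Omega = \int_{\partial\Sigma}\Av\{\Vb\}\cdot\bs{s}\ud\omega - \int_{\Sigma}\left(\nabla_S\Av\{1\}\times\Vb\right)\cdot\bs{\nu}\ud\Omega.
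\end{align*}
For such kernels, the only property of the sphere behind \eqref{eq:stokes} is that $\Av\{1\}$ is constant. We have not treated singular kernels or the limit $\delta\to0$ on general surfaces.

\begin{thebibliography}{99}

\bibitem{aluie2019}
H.~Aluie, \textit{Convolutions on the sphere: commutation with differential operators}, GEM Int. J. Geomath., 10 (2019); arXiv:1808.03323.

\bibitem{atkinson2012}
K.~Atkinson and W.~Han, \textit{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}, Springer, 2012.

\bibitem{bellido2022}
J.~C. Bellido, J.~Cueto, and C.~Mora-Corral, \textit{Nonlocal gradients in bounded domains motivated by continuum mechanics: Fundamental theorem of calculus and embeddings}, arXiv:2201.08793, 2022.

\bibitem{bellido2024}
J.~C. Bellido, C.~Mora-Corral, and H.~Sch\"onberger, \textit{Nonlocal gradients: Fundamental theorem of calculus, Poincar\'e inequalities and embeddings}, arXiv:2402.16487, 2024.

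\bibitem{brecht2016}
J.~H. von Brecht, \textit{Localization and vector spherical harmonics}, J. Differential Equations, 260 (2016).

\bibitem{cueto2023}
J.~Cueto, C.~Kreisbeck, and H.~Sch\"onberger, \textit{A variational theory for integral functionals involving finite-horizon fractional gradients}, arXiv:2302.05569, 2023.

\bibitem{du2013}
Q.~Du, M.~Gunzburger, R.~B. Lehoucq, and K.~Zhou, \textit{A nonlocal vector calculus, nonlocal volume-constrained problems, and nonlocal balance laws}, Math. Models Methods Appl. Sci., 23 (2013), pp.~493--540.

\bibitem{freeden2009}
W.~Freeden and M.~Schreiner, \textit{Spherical Functions of Mathematical Geosciences}, Springer, 2009.

\bibitem{gagliardo1957}
E.~Gagliardo, \textit{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova, 27 (1957), pp.~284--305.

\bibitem{gilboa2008}
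G.~Gilboa and S.~Osher, \textit{Nonlocal operators with applications to image processing}, Multiscale Model. Simul., 7 (2008), pp.~1005--1028.

\bibitem{montanelli2025}
H.~Montanelli, R.~M. Slevinsky, and Q.~Du, \textit{Nonlocal vector calculus on the sphere}, arXiv:2505.12372, 2025.

\bibitem{nedelec2001}
J.-C. N\'ed\'elec, \textit{Acoustic and Electromagnetic Equations}, Springer, 2001.

\bibitem{shieh2015}
T.-T. Shieh and D.~E. Spector, \textit{On a new class of fractional partial differential equations}, Adv. Calc. Var., 8 (2015), pp.~321--336.

\bibitem{silling2000}
S.~A. Silling, \textit{Reformulation of elasticity theory for discontinuities and long-range forces}, J. Mech. Phys. Solids, 48 (2000), pp.~175--209.

\bibitem{slevinsky2018}
R.~M. Slevinsky, H.~Montanelli, and Q.~Du, \textit{A spectral method for nonlocal diffusion operators on the sphere}, J. Comput. Phys., 372 (2018), pp.~893--911.

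\bibitem{teeraratkul2026}
C.~Teeraratkul and H.~Aluie, \textit{Commutative coarse-graining on the sphere}, arXiv:2610.26896, 2026.

\end{thebibliography}

\end{document}
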